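\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\BA}{\mathbb A}
\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\sR}{\mathscr R}
\newcommand{\FF}{\mathsf F}
\newcommand{\bA}{\mathbf A}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Formal groups over the prismatization]{Classification of 1-dimensional formal groups over the prismatization of $\Spf\BZ_p$}
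\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drinfeld showed that the kernel of the map from $\BG_m$ to its prismatization is Cartier dual to a formal group $H_\Sigma$ over the prismatization $\Sigma$ of $\Spf\BZ_p$. We give explicit formulas for both groups over $\Sigma$ itself. They come from a classification of all $1$-dimensional formal groups over $\Sigma$, valid for every $p$: the non-additive ones correspond to pairs consisting of an Eisenstein polynomial and a sequence of $p$-adic weights, subject to explicit conditions. We also determine which of them extend to the syntomification, and we prove that all those not pulled back from $\Spf\BZ_p$ are algebraizable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Throughout, $p$ is a prime; the case $p=2$ is allowed.

\subsection{Subject of the article}
Let $\Sigma$ be the prismatization of $\Spf\BZ_p$, and let $G_\Sigma$ be the kernel of the canonical homomorphism from $\BG_m\times\Sigma$ to the prismatization of $\BG_m$. By the main theorem of Drinfeld's article \cite[Thm.~2.7.5]{D}, $G_\Sigma$ is Cartier dual to a $1$-dimensional formal group $H_\Sigma$. Its Lie algebra is $\cO_\Sigma\{-1\}$ by \cite[Thm.~2.7.10]{D}. Drinfeld computed the pullback of $H_\Sigma$ to the $q$-de Rham prism, and left open the problem of describing $H_\Sigma$ itself.

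Theorem~\ref{t:explicit} gives such a description. In terms of a suitably normalized generator $d$ of the ideal of a prism, $H_\Sigma$ has logarithm
\[
\sum_{n\ge0}\frac{d\,\phi(d)\cdots\phi^{n-1}(d)}{p^n}\,x^{p^n},
\]
and $G_\Sigma$ is cut out of the group of Witt vectors by one semilinear equation. The same theorem answers \cite[Question~2.8.3]{D}.

We deduce this from our main result, Theorem~\ref{t:class}, which lists \emph{all} $1$-dimensional formal groups over $\Sigma$. Every height occurs generically, and the Lie algebras need not have integral weights. Whether a given line bundle carries a group of a given height is decided by a convergence condition and the inequalities \eqref{e:ineq}. Theorem~\ref{t:alg} says that every group in the list is algebraizable, except possibly those pulled back from $\Spf\BZ_p$. Groups of higher dimension are not treated here.

\subsection{Earlier work}
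The group $G_\Sigma$ was also introduced by Bhatt and Lurie \cite[\S4]{BL2}, and an analytic counterpart is studied in \cite{ALRS}. The closest work after \cite{D} is Manam's \cite{Ma}. He identified $H_\Sigma$ with the Quillen formal group of a variant of topological periodic homology, extended it to the syntomification, and proved Drinfeld's algebraization conjecture \cite[Conj.~2.12.4]{D}. He also reports a different proof of that conjecture by Lurie. These results concern the single group $H_\Sigma$. Corollary~\ref{c:syn} and Theorem~\ref{t:alg} treat extension and algebraization for the whole list, and their proofs do not use \cite{Ma}.

Our basic tool is Honda's theory of types \cite{Ho}, in the form given by Hazewinkel \cite{Ha}. Over the $q$-de Rham prism, the equation for $G_\Sigma$ is Drinfeld's \cite[\S5.7]{D}; Witt vector presentations of this kind are familiar from Zink's theory of displays \cite{Z}. For infinite combinations of divisors on $\Sigma$, and for the contraction argument in Corollary~\ref{c:pic}(iii), compare \cite[\S4]{D2}. The residue transform of \S\ref{ss:lines} is standard in the theory of $(\varphi,\Gamma)$-modules \cite{Co}. The description of lifts by their logarithms in \S\ref{ss:coord} is in the spirit of \cite{Fo}.

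\subsection{Organization}
All results are stated in \S\ref{s:results}. In \S\ref{s:gen} we collect facts about types and line bundles. In \S\ref{s:crit} we find when a certain formal group, defined away from the Hodge--Tate divisor, extends across it. The classification and its consequences are proved in \S\ref{s:proofs}, and the algebraization theorem in \S\ref{s:alg}.

\section{Statements of the main results}\label{s:results}

\subsection{Conventions and notation}
\subsubsection{Formal groups}
Formal groups are understood as in \cite[\S3.2]{D} and always have dimension $1$. A formal group is \emph{additive} if it is the completion of a line bundle. We abbreviate ``formal group law'' to ``law''. The \emph{rescaling} of a law $\FF$ by $\theta$ is $\FF_\theta(x,y):=\theta^{-1}\FF(\theta x,\theta y)$; here $\theta$ need not be invertible.

We write $F$ for the Frobenius of $\Sigma$ and of the Witt vector scheme $W$. The Hodge--Tate divisor is $\Delta_0\subset\Sigma$, and $\Delta_i:=(F^i)^{-1}(\Delta_0)$.

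\subsubsection{Transversal prisms}
A prism $(A,I)$ is \emph{transversal} if $A/I$ is $p$-torsion-free. Then $A$ and all $A/I^k$ are $p$-torsion-free, and $A/p$ is $I$-torsion-free. We give $A$ the $(p,I)$-adic topology.

We use the following facts from \cite[\S\S2.4,\,3.2]{BL}. Each bounded prism has a functorial map $\Spf A\to\Sigma$ compatible with Frobenius. It is faithfully flat if $A$ is transversal and nonzero. For two such prisms $\Spf A\times_\Sigma\Spf A'=\Spf(A\sqcup A')$, where the coproduct $A\sqcup A'$ is a transversal prism, $(p,I)$-completely faithfully flat over $A$ and over $A'$.

\subsubsection{Normalized generators}
Call a generator $d$ of $I$ \emph{normalized} if $\phi^n(d)\to p$. Let $\cC$ be the category of nonzero transversal prisms that have such a generator. It contains the $q$-de Rham prism
\[
A_Q:=\BZ_p[[t]],\quad t=q-1,\quad \phi(q)=q^p,\quad d=\phi(t)/t.
\]
By descent, a formal group, a line bundle or an affine scheme over $\Sigma$ is the same as a compatible family of such objects over the prisms in $\cC$. This remains true if we only use the prisms that admit a map from one fixed object of $\cC$. For the object $A_Q$, we denote this full subcategory by $\cC_Q$. A subscript $A$ denotes pullback to $A$.

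\subsubsection{The line bundles $L_a$}\label{sss:La}
If $d$ and $\nu d$ are both normalized, then $\phi^n(\nu)\to1$ by transversality. In particular $\nu-1$ is topologically nilpotent. So for $a=\sum a_iX^i\in\BZ_p[[X]]$ the product $\nu^a:=\prod_i\phi^i(\nu)^{a_i}$ converges. Let $L_a$ be the line bundle on $\Sigma$ that has a basis $\be_d$ for each normalized generator $d$, with
\[
\be_{\nu d}=\nu^{-a}\be_d .
\]
Then $L_a\otimes L_{a'}=L_{a+a'}$, $F^*L_a=L_{Xa}$ and $L_{X^i}=\cO_\Sigma(\Delta_i)$. Informally, $L_a=\cO_\Sigma(\sum a_i\Delta_i)$.

\subsection{Formulas for $G_\Sigma$ and $H_\Sigma$}
For $c\in A$, let $\tilde c\in W(A)$ be the Witt vector with ghost components $c,\phi(c),\phi^2(c),\ldots$.

\begin{thm}\label{t:explicit}
Let $A\in\cC$, let $d$ and $\nu d$ be normalized generators, and put $c:=\prod_{i\ge0}\phi^i(\nu)^{-1}$.

(i) The pullback of $H_\Sigma$ to $A$ is given by the law with logarithm
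\[
\ell_d(x):=\sum_{n\ge0}p^{-n}\,d\,\phi(d)\cdots\phi^{n-1}(d)\,x^{p^n}.
\]
The gluing isomorphism from the law for $\nu d$ to the law for $d$ is $\ell_d^{-1}(c\,\ell_{\nu d}(x))$.

(ii) The pullback of $G_\Sigma$ to $A$ is the additive group $\{y\in W\mid Fy=\tilde d\,y\}$. The gluing isomorphism from the group for $d$ to the group for $\nu d$ is $y\mapsto\tilde c\,y$.

(iii) Let $\hbar$ be the coordinate on $\BA^1$. The groups $\{y\in W\mid Fy=[\hbar]^{p-1}\tilde d\,y\}$ glue by the same rule to a group scheme over $\Sigma\times\BA^1$. It is Cartier dual to the rescaling of $H_\Sigma$ by $\hbar$, that is, to the degeneration of $H_\Sigma$ to its Lie algebra.
\end{thm}

See \S\ref{ss:explicit} for the proof. Part (iii) is the construction requested in \cite[Question~2.8.3]{D}.

\subsection{The classification}
\subsubsection{Formal groups over $\BZ_p$}\label{sss:honda}
By an \emph{Eisenstein polynomial} we mean
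\[
u=p+u_1T+\dots+u_hT^h,\qquad h\ge1,\quad u_1,\ldots,u_{h-1}\in p\BZ_p,\quad u_h\in\BZ_p^\times .
\]
Write $p/u=\sum\lambda_nT^n$. By Honda's theorem \cite{Ho}, $\ell^u(x):=\sum\lambda_nx^{p^n}$ is the logarithm of a law $\FF^u$ over $\BZ_p$ whose reduction has height $h$. Moreover, every non-additive formal group over $\BZ_p$ is isomorphic to exactly one $\FF^u$.

Let $f$ be the greatest common divisor of the $j\ge1$ with $u_j\ne0$. Then $\lambda_n=0$ unless $f\mid n$.

\subsubsection{Exponents}
Let $\BZ_p\langle X\rangle$ be the ring of series whose coefficients tend to $0$. Consider its subring
\[
\sR:=\{e\in\BZ_p\langle X\rangle\mid e(p)\in\BZ\}=\BZ\oplus(X-p)\BZ_p\langle X\rangle .
\]
For $A\in\cC$, let $\cE(A)$ be the $p$-adic completion of $A[1/d]$; the map $\phi$ extends to it. The group $1+p\cE(A)$ is a $\BZ_p\langle X\rangle$-module, with $X$ acting by $\phi$. The group $\cE(A)^\times$ is an $\sR$-module by the rule $y^{n+(X-p)s}:=y^n(\phi(y)/y^p)^s$. This agrees with the notation of \S\ref{sss:La} whenever both apply.

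\subsubsection{Admissible pairs}\label{sss:adm}
Let $u$ be an Eisenstein polynomial and $a\in\BZ_p[[X]]$. Suppose that
\begin{equation}\label{e:e}
e:=(1-X^f)a\in\sR .
\end{equation}
Dividing $e$ by $X^f-1$ with remainder, we write uniquely
\[
a=\frac{b}{1-X^f}-m,\qquad b\in\BZ_p[X],\quad\deg b<f,\quad m=\sum m_iX^i\in\BZ_p\langle X\rangle .
\]
The number $N:=-a(p)=e(p)/(p^f-1)$ is rational. For each $i$ with $m_i\neq0$ put
\[
k_i:=1+v_p(m_i),\qquad \rho_i:=\frac{j_i\,p^i}{p^{hk_i}-1},
\]
where $j_i:=2$ if $p=2$ and $m_i\in2\BZ_2$, and $j_i:=1$ otherwise. We call $(u,a)$ \emph{admissible} if \eqref{e:e} holds and either $a=0$ or
\begin{equation}\label{e:ineq}
N>0\quad\text{and}\quad\rho_i\le N\ \text{ for all $i$ with }m_i\ne0 .
\end{equation}

\begin{thm}\label{t:class}
(i) For each admissible pair $(u,a)$ there is a unique formal group $H_{u,a}$ over $\Sigma$ with Lie algebra $L_a$ and with the following property. For all $A\in\cC$ and all normalized $d$, its base change to $\cE(A)$ has a coordinate $x$ with $dx(\be_d)=1$ in which the logarithm is
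\[
\sum_{f\mid n}\lambda_n\,d^{(1-X^n)a}\,x^{p^n}.
\]

(ii) The assignment $(u,a)\mapsto H_{u,a}$ is a bijection from the set of admissible pairs to the set of isomorphism classes of non-additive formal groups over $\Sigma$.

(iii) $H_\Sigma$ corresponds to $u=p-T$, $a=1/(1-X)$.
\end{thm}

The theorem is proved in \S\ref{ss:class}. Part (iii) shows that $L_{1/(1-X)}\simeq\cO_\Sigma\{-1\}$.

\subsubsection{Examples}
(i) The groups $H_{u,0}$ are the pullbacks of the $\FF^u$.

(ii) The pair $(p-T^h,\,1/(1-X^h))$ is admissible. It gives an analog of $H_\Sigma$ of generic height $h$, with logarithm $\sum_n p^{-n}d\,\phi^h(d)\cdots\phi^{h(n-1)}(d)\,x^{p^{hn}}$.

(iii) Let $r\in\BZ$ and $a=X-r$, so that $L_a=\cO_\Sigma(\Delta_1-r\Delta_0)$. If $h=1$, then $(u,a)$ is admissible exactly when $r\ge p+2$. If $h\ge2$, it is admissible exactly when $r\ge p+1$.

(iv) The pair $(p-T,\,-1/(p-1))$ is admissible, with equality in \eqref{e:ineq}.

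\subsection{Consequences}
The next three statements are proved in \S\ref{ss:conseq}.

\begin{cor}\label{c:twist}
For $n\ge0$, the non-additive formal groups over $\Sigma$ with Lie algebra isomorphic to $\cO_\Sigma\{-n\}$ correspond bijectively to the non-additive formal groups over $\BZ_p$. The one corresponding to $\FF^u$ has logarithm
\[
\sum_k\lambda_k\,\bigl(d\,\phi(d)\cdots\phi^{k-1}(d)\bigr)^n x^{p^k}.
\]
For $n<0$, every formal group with Lie algebra $\cO_\Sigma\{-n\}$ is additive.
\end{cor}

\begin{cor}\label{c:syn}
A non-additive formal group over $\Sigma$ extends to the syntomification of $\Spf\BZ_p$ if and only if it is one of the groups in Corollary~\ref{c:twist}.
\end{cor}

By \cite[Cor.~2.9.3]{D}, the group $H_\Sigma$ has a section $s$ such that $s$ and $ps$ have zero divisors $\Delta_0$ and $\Delta_0+\Delta_1$, respectively.

\begin{cor}\label{c:char}
Any formal group over $\Sigma$ that has such a section is isomorphic to $H_\Sigma$.
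\end{cor}

\subsection{Algebraization}
\begin{thm}\label{t:alg}
Let $H$ be a formal group over $\Sigma$ that is not a pullback from $\Spf\BZ_p$. Then $H$ is the formal completion of a smooth affine group scheme over $\Sigma$ with geometric fibers $\BG_a$.
\end{thm}

The proof occupies \S\ref{s:alg}. The excluded groups $H_{u,0}$ with $h\ge2$ have no affine algebraization at all, because a smooth affine $1$-dimensional group over a field of characteristic $p$ has height $1$ or $\infty$.

\section{Generalities on types and line bundles}\label{s:gen}

\subsection{Recollections on Honda's theory}
Let $R$ be a $p$-torsion-free $\BZ_{(p)}$-algebra with a Frobenius lift $\phi$. Let $R[[T]]$ be the twisted power series ring in which $Tc=\phi(c)T$. It acts on $xR[1/p][[x]]$ by $(Tg)(x)=g^\phi(x^p)$. A \emph{type} is an element $w=\sum w_nT^n\in R[[T]]$ with $w_0=p$. A series $g$ \emph{has type} $w$ if $wg\in pR[[x]]$. Two types are \emph{equivalent} if they differ by a left factor in $1+R[[T]]T$.

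The functional equation lemma \cite[\S2.2]{Ha} says the following. Let $\ell=x+\cdots$ have type $w$; an example is $\ell=pw^{-1}x$. Then $\ell$ is the logarithm of a law over $R$, and the series of type $w$ are exactly the $\ell\circ\alpha$ with $\alpha\in xR[[x]]$.

For a law $\FF$ put $\partial_\FF g:=g(\FF(x,y))-g(x)-g(y)$. We will use Taylor's formula in the form
\begin{equation}\label{e:taylor}
g(s+pY)-g(s)=p\sum_{j\ge1}\frac{p^{j-1}}{j}\cdot\frac{g^{(j)}(s)}{(j-1)!}\,Y^j .
\end{equation}
If $g'\in R[[x]]$, then all $g^{(j)}/(j-1)!$ lie in $R[[x]]$.

\begin{lem}\label{l:types}
(i) The logarithm of any law over $R$ has a type.

(ii) Let the laws $\FF_1,\FF_2$ have logarithms of types $w^{(1)},w^{(2)}$, and let $c\in R$. There is a homomorphism $\FF_1\to\FF_2$ with derivative $c$ if and only if $w^{(2)}c\in R[[T]]w^{(1)}$. It is then unique.
\end{lem}

\begin{proof}
We recall Honda's argument.

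(i) Let $\ell$ be the logarithm of $\FF$. We have $\ell'\in R[[x]]$ and $\FF^{p^n}\equiv\FF^{\phi^n}(x^{p^n},y^{p^n})\bmod p$. So \eqref{e:taylor} gives $\partial_\FF(T^n\ell)\in pR[[x,y]]$. Start with $w=p$, and suppose that $w\ell\equiv cx^r$ modulo $pR[[x]]$ and terms of degree $>r$, where $r\ge2$. Applying $\partial_\FF$, we get $c((x+y)^r-x^r-y^r)\in pR[x,y]$. If $r$ is not a power of $p$, then $c\in pR$. If $r=p^n$, then $c\in R$, and we replace $w$ by $w-cT^n$. In the limit we obtain a type of $\ell$.

(ii) The only candidate is $\ell_2^{-1}(c\ell_1)$, and it is integral exactly when $w^{(2)}c\,\ell_1\in pR[[x]]$. Suppose that $g=g_nT^n+\cdots$ satisfies $g\ell_1\in pR[[x]]$. The coefficient of $x^{p^n}$ shows that $g_n\in pR$, so we may subtract $(g_n/p)T^nw^{(1)}$ from $g$. Iterating, we see that such $g$ form the ideal $R[[T]]w^{(1)}$.
\end{proof}

Thus pairs $(H,\be)$, where $H$ is a formal group over $R$ and $\be$ is a basis of $\Lie H$, have no nontrivial automorphisms and are classified by types up to equivalence. Replacing $\be$ by $c\be$ replaces $w$ by
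\begin{equation}\label{e:conj}
c^{-1}wc=\sum_jw_j\frac{\phi^j(c)}{c}T^j .
\end{equation}

\begin{lem}\label{l:weier}
Let $R$ be $p$-adically complete. Let $w$ be a type with $w_j\in pR$ for $j<h$ and $w_h\in R^\times$. Then $R[[T]]/R[[T]]w$ is free over $R$ on $1,\ldots,T^{h-1}$, and $w$ is equivalent to a unique polynomial of degree $h$. Its leading coefficient is a unit and its other coefficients lie in $pR$.
\end{lem}

\begin{proof}
The map $(g,r)\mapsto gw+r$, where $\deg r<h$, is bijective modulo $p$, hence bijective. Write $T^h=gw+r$. Modulo $p$ we see that $g$ is a unit and $r\equiv0$. The required polynomial is $g_0^{-1}gw$. It is unique because the elements of $R[[T]]w$ of degree $\le h$ are the scalar multiples of $T^h-r$.
\end{proof}

\subsection{Extension from $\cE(A)$ to $A$}
Let $A\in\cC$. Since $A/p$ embeds in $\cE(A)/p$, we have $A[1/p]\cap\cE(A)=A$. Call a type over $\cE(A)$ \emph{integral} if it is equivalent to a type over $A$.

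\begin{lem}\label{l:descent}
(i) Types over $A$ that are equivalent over $\cE(A)$ are equivalent over $A$.

(ii) Let $A\to A'$ be a $(p,I)$-completely faithfully flat map in $\cC$. A type over $\cE(A)$ that becomes integral over $\cE(A')$ is integral.
\end{lem}

\begin{proof}
The coefficient of $T^j$ in $gw$ is $pg_j+\sum_{i<j}g_i\phi^i(w_{j-i})$. This gives (i) by induction on $j$.

For (ii), suppose that $w_j\in A$ for $j<n$. Choose $g$ over $\cE(A')$ with $g_0=1$ and $gw\in A'[[T]]$. The same formula shows that $g_j\in A'$ for $j<n$, and then that $w_n\in A'+p\cE(A')$. The maps $A/(p,d^k)\to A'/(p,d^k)$ are injective, so $w_n\in A+p\cE(A)$. Replacing $w$ by a suitable $(1+cT^n)w$, we arrange that $w_n\in A$. The product of these corrections converges $T$-adically.
\end{proof}

\subsection{Line bundles}\label{ss:lines}
Put $\cE_Q:=\cE(A_Q)$. This is a complete discrete valuation ring with residue field $\BF_p((t))$. The group $\Gamma:=\BZ_p^\times$ acts on the prism $A_Q$ by $q\mapsto q^\gamma$. We have $\BF_p((t))^\Gamma=\BF_p$: otherwise $\BF_p((t))$ would be finite over its invariants, although $\Gamma$ is infinite and acts faithfully. Hence $\cE_Q^\Gamma=\BZ_p$.

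\begin{prop}\label{p:div}
Let $y\in\cE_Q^\times$ satisfy $\gamma(y)/y\in1+tA_Q$ for all $\gamma\in\Gamma$. Then $y\in d^eA_Q^\times$ for a unique $e\in\sR$.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $P:=\cE_Q/A_Q$ and $\mu:=p^{-1}\log(t^{X-p})$. The class of $\mu$ lies in $P^\Gamma$ because $\gamma(t)/t\in A_Q^\times$. We claim that the $\phi^i(\mu)$, $i\ge0$, form a topological basis of the $p$-adically complete module $P^\Gamma$.

For $g\in P$ put $\hat g(x):=\res_{t=0}(g\,q^x\,dq/q)$. This transform takes $t^{-n-1}$ to $\binom{x-1}{n}$. So by Mahler's theorem it identifies $P$ with the module of continuous functions $\BZ_p\to\BZ_p$. If $g\in P^\Gamma$, invariance of the residue gives $\hat g(\gamma x)=\gamma^{-1}\hat g(x)$, and in particular $\hat g(0)=0$. If moreover $g\bmod p$ has a pole of order $\le p^n$, then $\hat g\bmod p$ has period $p^n$, so it is determined by its values at $1,p,\ldots,p^{n-1}$. Such $g$ therefore form a subspace of dimension $\le n$ in $P^\Gamma/p\subset P/p$.

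Now $\mu\bmod p$ has a pole of order $p-1$ if $p$ is odd, and it equals $t^{-1}+t^{-2}$ if $p=2$. So modulo $p$ the elements $\phi^i(\mu)$, $i<n$, have poles of distinct orders $\le p^n$. The claim follows.

\emph{Step 2.} We show that $y\in t^cA_Q^\times$ for a unique $c\in\sR$. After dividing by a unit of $A_Q$ and by a uniquely determined power of $t$, we may assume that $y\in1+p\cE_Q$. Then $p^{-1}\log y\in P^\Gamma$. By Step 1 there is a unique $s\in\BZ_p\langle X\rangle$ such that $y':=y/t^{(X-p)s}$ satisfies $\log y'\in pA_Q$.

It remains to see that $y'\in1+pA_Q$. If $y'=1+p^jg$, then $p^{-j}\log y'\in A_Q$ is congruent modulo $p$ to $g$, or to $g+g^2$ when $p^j=2$. So $g\bmod p$ has no pole. Divide $y'$ by an element of $1+p^jA_Q$ to increase $j$, and repeat.

\emph{Step 3.} The map $A_Q\to\BZ_p$, $t\mapsto0$, commutes with $\phi$ and takes $\gamma(t)/t$ to $\gamma$. So the hypothesis gives $\gamma^c=1$ in the $\sR$-module $\BZ_p^\times$. Taking $\gamma=1+p^2$, we get $c(1)=0$. Taking $\gamma$ of order $p-1$, we get $c(p)\in(p-1)\BZ$. Thus $c=(X-1)e$ with $e\in\sR$, and $t^c=d^e$.
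\end{proof}

Note that for $e\in\sR$ the element $d^e\be_d$ of $(L_e)_A\otimes\cE(A)$ does not depend on $d$.

\begin{cor}\label{c:pic}
Let $M$ be a line bundle on $\Sigma$, and let $n\ge1$.

(i) Suppose that the modules $M_A\otimes\cE(A)$, $A\in\cC_Q$, have compatible generators. Then for some $e\in\sR$ there is an isomorphism $M\simeq L_e$ taking these generators to $d^e\be_d$.

(ii) If $(1-X^n)a\in\sR$ and $L_a$ is trivial, then $a=0$.

(iii) If $(F^n)^*M\simeq M$, then $M$ is trivial.
\end{cor}

\begin{proof}
(i) The map of prisms $A_Q\to\BZ_p$ is $\Gamma$-invariant, so $\Gamma$ acts trivially on $M_{A_Q}/t$. Hence the coordinate $y$ of the given generator, in a basis of $M_{A_Q}$, satisfies the hypothesis of Proposition~\ref{p:div}. Let $e$ be its exponent. Sending the generators to $d^e\be_d$ defines compatible isomorphisms over the rings $\cE(A)$. They identify $M_A$ with $(L_e)_A$ for $A=A_Q$, hence for all $A\in\cC_Q$.

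(ii) Put $e=(1-X^n)a$. Then $L_e$ is trivial. Comparing a global basis with $d^e\be_d$ and using $\cE_Q^\Gamma=\BZ_p$, we get $d^e\in A_Q^\times$. So $e=0$.

(iii) View the isomorphism as a $\phi^n$-linear operator $\psi$. Let $\psi(\be)=c\be$ for a basis $\be$ over $A_Q$. Scaling $\psi$ by an element of $\BZ_p^\times$, we may assume that $c\equiv1\bmod t$. Then the basis $\prod_{k\ge0}\phi^{nk}(c)\cdot\be$ is fixed by $\psi$. Its two pullbacks to $A':=A_Q\sqcup A_Q$ differ by a factor $1+g$, where $\phi^n(g)=g$ and $g$ lies in the kernel of the codiagonal $A'\to A_Q$.

For a perfect field $k$ of characteristic $p$, the groupoid $\Sigma(k)$ is equivalent to a point, and so is $(\Spf A_Q)(k)$. Hence $\Spf A'$ has only one point, and $g$ is topologically nilpotent. From $g\equiv g^{p^n}\bmod p$ we get $g\in pA'$. The same argument applies to $g/p$, and so on. Thus $g=0$, and the basis descends to $\Sigma$.
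\end{proof}

\section{An integrality criterion}\label{s:crit}

\subsection{Statement}
Fix a pair $(u,a)$ satisfying \eqref{e:e}, and keep the notation of \S\ref{sss:adm}. For $A\in\cC$ and a normalized $d$, consider the type
\begin{equation}\label{e:wd}
w_d:=\sum_{f\mid j}u_j\,d^{(1-X^j)a}\,T^j\in\cE(A)[T],\qquad u_0:=p.
\end{equation}
It is obtained from $u$ by substituting $d^eT^f$ for $T^f$. So $pw_d^{-1}x$ is the series in Theorem~\ref{t:class}(i). We have $w_{\nu d}=\nu^aw_d\,\nu^{-a}$. Applying Lemma~\ref{l:descent}(ii) to coproducts, we see that the integrality of $w_d$ depends neither on $d$ nor on $A$.

\begin{prop}\label{p:crit}
The type $w_d$ is integral if and only if $(u,a)$ is admissible.
\end{prop}

\subsection{Reformulation over a perfect prism}\label{ss:perfect}
\subsubsection{Notation}
Let $K:=\bar\BF_p((\tau^{\mathbb R}))$ be the field of Hahn series, with valuation $v(\tau)=1$. It is complete and algebraically closed. We work with
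\[
\bA:=W(\cO_K),\qquad d=p-[\tau],\qquad B:=\cE(\bA)=W(K).
\]
Put $\eta:=1-p/[\tau]$. Then $d=-[\tau]\eta$, so $d^e=\pm[\tau]^{e(p)}\eta^e$. Choose $\zeta\in W(\bar\BF_p)^\times$ such that $\phi^f(\zeta)/\zeta$ is this sign, and $y\in1+pB$ such that $\phi^f(y)/y=\eta^b$. Both exist by successive approximation. Set
\[
\beta:=\eta^{-m}y^{-1}\in1+pB,\qquad z:=[\tau]^{-N}\beta .
\]
Then $\phi^f(\zeta/z)=d^e\,\zeta/z$, so $w_d=\zeta^{-1}(zuz^{-1})\zeta$.

\subsubsection{The module $D$}
Let $O:=\BZ_p[T]/(u)$, and let $\varpi\in O$ be the image of $T$. It is a uniformizer, and $\varepsilon:=p/\varpi^h$ is a unit. Let $B[[T]]$ act on $D:=B\otimes_{\BZ_p}O$ by $T=\varpi\cdot(\phi\otimes1)$. By Lemma~\ref{l:weier}, the annihilator of $1\in D$ is $B[[T]]u$. So the types annihilating $z\in D$ are exactly those equivalent to $zuz^{-1}$. Consequently,
\begin{equation}\label{e:reform}
w_d\text{ is integral}\iff pz\in\bA[[T]]\,Tz .
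\end{equation}

\subsubsection{The groups $U_\rho$}
For a real number $\rho\ge0$ put $\omega_n:=\varpi^n[\tau]^{-\rho(p^n-1)}$, so that $T^n[\tau]^{-\rho}=\omega_n[\tau]^{-\rho}$ in $D$. Let $U_\rho\subset D$ be the set of sums
\[
1+\sum_{n\ge1}g_n\omega_n,\qquad g_n\in\bA\otimes O .
\]
We have
\begin{equation}\label{e:omega}
\varpi\omega_n=[\tau]^{\rho(p^{n+1}-p^n)}\omega_{n+1},\qquad
\omega_n\omega_l=[\tau]^{\rho(p^n-1)(p^l-1)}\omega_{n+l}.
\end{equation}
So $U_\rho$ is a $\varpi$-adically closed subgroup of $D^\times$. Each of its elements has a unique presentation in which all $g_n$ are Teichm\"uller elements.

For $\rho>0$, formulas \eqref{e:omega} also show that the residue of $g_n$ in $\bar\BF_p$ is independent of the presentation and defines a homomorphism $U_\rho\to\bar\BF_p$. We call it the $n$-th \emph{$\rho$-symbol}. It depends only on the class of the element modulo $\varpi^{n+1}$. If $\rho'<\rho$, then $U_{\rho'}\subset U_\rho$ and all $\rho$-symbols vanish on $U_{\rho'}$.

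\subsection{Two lemmas}
The first lemma holds for any $\beta\in1+pB$.

\begin{lem}\label{l:dich}
(i) If $N\ge0$ and $\beta\in U_N$, then $pz\in\bA[[T]]Tz$.

(ii) Conversely, suppose that $pz\in\bA[[T]]Tz$. Then $N\ge0$. If $\beta\notin U_N$, then $N>0$ and there is $\rho>N$ such that $\beta$ lies in $U_\rho$ and has infinitely many nonzero $\rho$-symbols.
\end{lem}

\begin{proof}
(i) The element $z_0:=[\tau]^{-N}$ is annihilated by the type $z_0uz_0^{-1}=\sum u_j[\tau]^{N(p^j-1)}T^j$, which lies in $\bA[T]$. By assumption $z=gz_0$ with $g\in1+\bA[[T]]T$. So $z$ is annihilated by the type $z_0uz_0^{-1}g^{-1}\in\bA[[T]]$.

(ii) Every element of $D$ has a unique expansion $\sum_{n\ge0}[r_n]T^nz$ with $r_n\in K$. Its first $l$ coefficients depend only on the class modulo $\varpi^l$. The hypothesis lets us carry multiples of $p$ to later terms. So $\Lambda:=\bA[[T]]z$ is exactly the set of elements with all $r_n\in\cO_K$.

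We claim that $1\in\Lambda$. If $\xi\in\Lambda$, the expansion of $p\xi\in\Lambda\cap\varpi^hD$ has no terms with $n<h$. As $\cO_K$ is perfect, $p\xi\in T^h\Lambda$. Thus $\Lambda$ is stable under $pT^{-h}=\varepsilon\phi^{-h}$. Now write
\begin{equation}\label{e:one}
1=\sum_n[r_n]T^nz
\end{equation}
and fix $l\ge1$. For some $s>0$ we have $[\tau]^s\in\Lambda+\varpi^lD$. Apply $(\varepsilon\phi^{-h})^k$, where $k$ is large and $\varepsilon^k\equiv1\bmod\varpi^l$. We get $[\tau]^{s/p^{hk}}\in\Lambda+\varpi^lD$, that is, $v(r_n)\ge-s/p^{hk}$ for $n<l$. Letting $k$ and then $l$ grow, we get $v(r_n)\ge0$ for all $n$, as claimed. In particular $N=v(r_0)\ge0$.

For $\rho\ge N$, equation \eqref{e:one} can be rewritten as
\[
[\tau]^{-\rho}=c\cdot([\tau]^{-\rho}\beta),\qquad c:=\sum_n[c_n]T^n,\quad c_n:=r_n\tau^{-N+(\rho-N)(p^n-1)} .
\]
Here $c_0=1$. Since $v(r_n)\ge0$, there is a least $\rho\ge N$ for which all $c_n$ lie in $\cO_K$, and it is $0$ if $N=0$. Take this $\rho$ and write $c^{-1}=\sum g_nT^n\in\bA[[T]]$. Then $\beta=\sum g_n\omega_n\in U_\rho$.

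If $\beta\notin U_N$, then $\rho>N>0$. Hence $v(c_n)\to\infty$, and by minimality some $c_n$ with $n\ge1$ is a unit. So the image of $c$ in the twisted ring $\bar\BF_p[[T]]$ is a polynomial of positive degree. Its inverse is not a polynomial, because degrees add. The coefficients of this inverse are the $\rho$-symbols of $\beta$.
\end{proof}

The second lemma uses the special form of $\beta$.

\begin{lem}\label{l:beta}
Let $\rho\ge N>0$.

(i) $\beta\in U_\rho$ if and only if all $\rho_i\le\rho$. In this case $\beta$ has at most one nonzero $\rho$-symbol.

(ii) If $\beta\in U_N$, then $z=g[\tau]^{-N}$ with $g=1+\sum_{n\ge1}g_nT^n\in\bA[[T]]$ and $g_n\to0$.
\end{lem}

\begin{proof}
We have $\beta=y^{-1}\prod_i\beta_i$, where $\beta_i:=(1-p[\tau]^{-p^i})^{-m_i}$. We first estimate each factor.

\emph{The factor $y$.} For $r>0$ let $S_r$ be the ring $\{\sum p^k[x_k]\mid v(x_k)\ge-kr\}$. Take $r=p^{f-1}$; then $\eta^b\in S_r$. Write $y=\sum p^k[y_k]$. We show by induction that $v(y_k)\ge-k/p$. If $y'$ is the sum of the terms with index $<k$, then
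\[
p^k([y_k]^{p^f}-[y_k])\equiv y'\eta^b-\phi^f(y')\mod p^{k+1},
\]
and the right side lies in $S_r$. So $v(y_k^{p^f}-y_k)\ge-kr$, which gives the bound. Since $N\ge1/(p^h-1)$, we have $N(p^{hk}-1)\ge k$. Therefore $y\in U_{N/p}$.

\emph{The factor $\beta_i$.} Let $m_i\ne0$. We claim that $\beta_i\equiv1\bmod p^{k_i}$, that $\beta_i\in U_{\rho_i}$, and that its $n$-th $\rho_i$-symbol is nonzero exactly for $n=hk_i$. Write
\[
\beta_i=1+\sum_{j\ge1}\binom{-m_i}{j}(-p)^j[\tau]^{-jp^i},\qquad v_p\Bigl(\binom{-m_i}{j}p^j\Bigr)=k_i+l_j,
\]
omitting zero terms. Directly, $l_{j_i}=0$. The identity $\binom nj=\frac nj\binom{n-1}{j-1}$ gives $l_j\ge j-1-v_p(j)\ge0$. We also have
\[
j\le j_i\,p^{l_j}.
\]
For odd $p$ this follows from $jp^{v_p(j)}\le p^{j-1}$. For $p=2$ and even $m_i$ it follows from $j2^{v_2(j)}\le2^j$. For $p=2$ and odd $m_i$ it follows from $l_j\ge j-1$. Hence
\[
jp^i\le\rho_i\,(p^{h(k_i+l_j)}-1),
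\]
with equality only for $j=j_i$. This proves the claim.

(i) The $\rho_i$ are pairwise distinct. Indeed, $\rho_i$ determines $k_i$ and $j_ip^i$, and $k_i$ determines $j_i$. So if all $\rho_i\le\rho$, then $\beta\in U_\rho$ and at most one factor has a nonzero $\rho$-symbol.

Suppose instead that $\rho_{i'}>\rho$ for some $i'$. Only finitely many $i$ have $k_i\le k_{i'}$; take the one with the largest $\rho_i$. Modulo $p^{k_{i'}+1}$, the element $\beta$ is congruent to an element of $U_{\rho_i}$ whose $hk_i$-th symbol is nonzero. As $\rho<\rho_i$, this shows that $\beta\notin U_\rho$.

(ii) Let $p^s$, $s\in\BZ$, be the largest power of $p$ strictly less than $N$. Since $j_ip^{i-hk_i}<\rho_i\le N$, we have $\rho_i\le p^s/(1-p^{-hk_i})$. As $m_i\to0$, there is $\rho'<N$ such that $y$ and all but finitely many $\beta_i$ lie in $U_{\rho'}$.

Consider the elements of $U_N$ whose Teichm\"uller coefficients $g_n$ tend to $0$. By \eqref{e:omega} they are closed under multiplication. They include $U_{\rho'}$. They also include each $\beta_i$, because $\beta_i\in S_{p^i}$ gives $v(g_n\bmod p)\ge N(p^n-1)-np^i$. So they include $\beta$.
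\end{proof}

\subsection{Proof of Proposition~\ref{p:crit}}
We use \eqref{e:reform}. If $N<0$, then $w_d$ is not integral by Lemma~\ref{l:dich}(ii). If $N>0$, Lemma~\ref{l:beta}(i) rules out infinitely many nonzero symbols. So by Lemma~\ref{l:dich}, $w_d$ is integral if and only if $\beta\in U_N$, and by Lemma~\ref{l:beta}(i) this is \eqref{e:ineq}.

Let $N=0$. If $a=0$, then $w_d=u$ is integral. Conversely, if $w_d$ is integral, then $\beta\in U_0\cap B\subset\bA^\times$, so $d^e\in\bA^\times$. Then $d^e\be_d$ trivializes $L_e$ over all prisms that admit a map from $\bA$, hence over $\Sigma$. By Corollary~\ref{c:pic}(ii), $e=0$, so $a=0$. \qed

\section{Proofs of the classification and its consequences}\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:class}}\label{ss:class}
\subsubsection{Construction}
Let $(u,a)$ be admissible. By Proposition~\ref{p:crit} and Lemma~\ref{l:descent}(i), $w_d$ defines a formal group over $A$ with a basis $\be_d$ of its Lie algebra, uniquely up to unique isomorphism. By uniqueness, these groups are compatible with base change. By \eqref{e:conj}, the group for $\nu d$ is the group for $d$ with basis $\nu^{-a}\be_d$. So they glue to a formal group with Lie algebra $L_a$, which proves (i). It is not additive because $w_d\not\equiv0\bmod p$.

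\subsubsection{Injectivity}
Suppose that $H_{u,a}\simeq H_{u',a'}$. Then $L_{a-a'}$ is trivial, so $a=a'$ by Corollary~\ref{c:pic}(ii). The isomorphism acts on $L_a$ by an element of $(A_Q^\times)^\Gamma=\BZ_p^\times$, which does not change types. So $u=u'$ by the uniqueness in Lemma~\ref{l:weier}.

\subsubsection{Surjectivity}\label{sss:surj}
Let $H$ be a formal group over $\Sigma$, let $L:=\Lie H$, and let $w$ be a type of $H_{A_Q}$. Suppose first that $w\equiv0\bmod p$. Then $w$ is equivalent to $p$, so the logarithm is integral over every $A\in\cC_Q$. It identifies $H$ with the completion of $L$.

Otherwise let $h$ be the least index with $w_h\notin pA_Q$; then $w_h\in\cE_Q^\times$. For $A\in\cC_Q$ and a basis $\be$ of $L_A$, Lemma~\ref{l:weier} gives a canonical type
\[
p+c_1T+\dots+c_hT^h
\]
of $(H,\be)$ over $\cE(A)$. By \eqref{e:conj}, the element $c_j\,\be\otimes((\phi^j)^*\be)^{-1}$ does not depend on $\be$. It is also compatible with base change. Let $J$ be the set of $j\ge1$ for which it is nonzero over $\cE_Q$. For $j\in J$, it is a fixed power of $p$ times a generator, because $\cE_Q$ is a discrete valuation ring. So Corollary~\ref{c:pic}(i) gives
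\[
L\otimes(F^j)^*L^{-1}\simeq L_{e^{(j)}},\qquad e^{(j)}\in\sR,\quad j\in J.
\]

Put $a:=e^{(h)}/(1-X^h)$. By Corollary~\ref{c:pic}(iii), applied to $L\otimes L_{-a}$, we have $L\simeq L_a$. By Corollary~\ref{c:pic}(ii), $e^{(j)}=(1-X^j)a$ for all $j\in J$. Now take $\be=\be_d$. The ratio $u_j:=c_j/d^{(1-X^j)a}$ is independent of $d$ and compatible with base change, so it lies in $\cE_Q^\Gamma=\BZ_p$. By Lemma~\ref{l:weier}, $u:=p+\sum_{j\in J}u_jT^j$ is Eisenstein.

The polynomial $1-X^f$ lies in the ideal of $\BZ[X]$ generated by the $1-X^j$, $j\in J$. So \eqref{e:e} holds, and our canonical type is $w_d$. It is integral because $H$ is defined over $A$. Hence $(u,a)$ is admissible by Proposition~\ref{p:crit}, and $H\simeq H_{u,a}$ by Lemma~\ref{l:descent}(i). This proves (ii).

\subsubsection{The group $H_\Sigma$}\label{sss:HSigma}
By \cite[Thm.~2.10.4]{D}, the pullback of $H_\Sigma$ to $A_Q$ has the law $x+y+txy$. The multiplicative law has type $p-T$, so this rescaled law has type $t^{-1}(p-T)t=p-dT$. Write $H_\Sigma\simeq H_{u,a}$. Then $h=1$, and $u_1d^e\phi(c)/c=-d$ for some $c\in A_Q^\times$. So $e=1$ by Proposition~\ref{p:div}. Setting $t=0$, we get $u_1=-1$. \qed

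\subsection{Proof of Theorem~\ref{t:explicit}}\label{ss:explicit}
For $H_\Sigma$ the type $w_d=p-dT$ already has coefficients in $A$, and $\be_{\nu d}=c\,\be_d$. This gives (i). Part (ii) is the case $\hbar=1$ of (iii), which we now prove.

Let $R:=A[\hbar]$, and let $G\subset W_R$ be defined by $Fy=[\hbar]^{p-1}\tilde d\,y$. Let $y_n$ be the Witt coordinates and $y^{(n)}$ the ghost components. The Artin--Hasse series
\[
E(y,x):=\exp\Bigl(\sum_ny^{(n)}x^{p^n}/p^n\Bigr)=\sum_kE_k(y)x^k
\]
has coefficients in $\BZ_{(p)}[y_0,y_1,\ldots]$. If $\deg y_n=p^n$, then $E_k$ is homogeneous of degree $k$.

The $n$-th equation of $G$ has left side of degree $p^{n+1}$ and right side of degree $p^n$. So the associated graded ring of $\cO(G)$, for the filtration by degree, is a quotient of the coordinate ring of $\ker(F:W_R\to W_R)$. Over $\BZ_{(p)}$, the map $y\mapsto y_0$ identifies this kernel with the divided power additive group \cite[Lemma~4.3.2]{D}. On it the $E_k$ become the basis $y_0^k/k!$. Hence the $E_k$ span $\cO(G)$ over $R$.

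After inverting $p$, the equations of $G$ read $y^{(n+1)}=\hbar^{(p-1)p^n}\phi^n(d)\,y^{(n)}$. So $\cO(G)[1/p]=R[1/p][y_0]$ and
\begin{equation}\label{e:pair}
E(y,x)=\exp\bigl(y_0\cdot\hbar^{-1}\ell_d(\hbar x)\bigr).
\end{equation}
Here $E_k$ has leading term $y_0^k/k!$, so the $E_k$ are linearly independent. Thus they form a basis of $\cO(G)$, and $\cO(G)$ is $p$-torsion-free.

By \eqref{e:pair}, $E$ is a bimultiplicative pairing between $G$ and the rescaled law. It identifies $\cO(G)$ with the continuous dual of $R[[x]]$, so it is a Cartier duality. Finally, $\phi(c)/c=\nu$, so $y\mapsto\tilde c\,y$ maps the group for $d$ to the group for $\nu d$. By \eqref{e:pair}, this map is dual to the rescaled gluing isomorphism of (i). \qed

\subsection{Proofs of the corollaries}\label{ss:conseq}
\subsubsection{Proof of Corollary~\ref{c:twist}}
By Corollary~\ref{c:pic}(ii), $\Lie H_{u,a}\simeq\cO_\Sigma\{-n\}$ if and only if $a=n/(1-X)$. For this $a$ and any $u$, condition \eqref{e:e} holds, $m=0$ and $N=n/(p-1)$. So $(u,a)$ is admissible exactly when $n\ge0$. In that case $w_d$ has coefficients in $A$, which gives the formula. \qed

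\subsubsection{Proof of Corollary~\ref{c:syn}}
We use the following description; see \cite[Ch.~5--6]{Bh} and \cite[\S6]{GM}. Let $R$ run over the completed tensor powers of $\cO_{\mathbb C_p}$ over $\BZ_p$, and let $A\in\cC_Q$ be the initial prism of $R$. Put $\Fil^i:=\phi^{-1}(I^i)$. The filtered prismatization of $R$ is the quotient by $\BG_m$ of the formal spectrum of the Rees algebra of $\Fil^\bullet$. It contains two open copies of $\Spf A$, given by the maps $\Fil^i\subset A$ and $\phi:\Fil^i\to I^i$. Identifying them gives the syntomification of $R$. The corresponding stacks for $\BZ_p$ are obtained by flat descent. Finally, if $L$ is the restriction to $\Sigma$ of a line bundle on the syntomification, then $F^*L[1/I]\simeq L[1/I]$.

Suppose that $H_{u,a}$ extends. Since $A_Q[1/d]^\times=d^{\BZ}A_Q^\times$, Corollary~\ref{c:pic}(i) gives $L_{(1-X)a}\simeq L_n$ with $n\in\BZ$. So $a=n/(1-X)$ by Corollary~\ref{c:pic}(ii).

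Conversely, let $a=n/(1-X)$ with $n\ge0$. Over $A_Q$ we have $w_d=t^{-n}ut^n$. So each map $A_Q\to A$ gives a coordinate on $H_{u,a}$ with law $\FF^u_{t^n}$. Since $t\in\Fil^1$, its coefficients of degree $k+1$ lie in $\Fil^{nk}$. Thus it defines a homogeneous law over the Rees algebra. The transition map between two such coordinates is expressed through their logarithms, so its coefficient of degree $k+1$ lies in $\Fil^{nk}[1/p]\cap A=\Fil^{nk}$. We obtain a formal group over the filtered prismatization of $\BZ_p$, equal to $H_{u,a}$ on the first copy of $\Sigma$.

On the second copy the law is $\FF^u$ rescaled by $\phi(t)^n/d^n=t^n$. A transition map with derivative $\nu^{-a}$ becomes one with derivative $\phi(\nu^{-a})\nu^{-n}=\nu^{-a}$. So the two restrictions coincide, and the group descends to the syntomification. \qed

\subsubsection{Proof of Corollary~\ref{c:char}}
Let $H$ have such a section $s$. Choose a coordinate over $A_Q$, with dual basis $\be$ and logarithm $\ell$. Let $s_n\in A_Q$ be the coordinate of $p^ns$, and let $\ord$ denote the $t$-adic order modulo $p$. Modulo $p$ we have $[p](x)=v_1x^p+O(x^{2p})$. From $\ord s_0=p-1$ and $\ord s_1=p^2-1$ we get $\ord v_1=p-1$. So $h=1$, and by induction $\ord s_n=p^{n+1}-1$.

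For $n\ge1$ we have $s_n(0)\in p^2\BZ_p$, so $s_{n+1}/s_n$ has constant term of valuation $1$. Up to a unit it is therefore an irreducible distinguished polynomial of degree $p^{n+1}(p-1)$. Its set of zeros is finite and $\Gamma$-stable, so $q$ is a root of unity at each of them. Hence $s_{n+1}/s_n$ is a unit times $\phi^{n+1}(d)$.

It follows that the analytic function $\ell(s_0)=p^{-n}\ell(s_n)$ on the open unit disk has the same divisor as $t^{-1}\log q$. An invertible analytic function on the disk lies in $\BQ_p^\times A_Q^\times$. So after rescaling the coordinate, $\ell(s_0)=\kappa\,t^{-1}\log q$ with $\kappa\in\BQ_p^\times$.

The section $\ell(s_0)\be$ is $\Gamma$-invariant, hence so is $d\,\be\otimes(\phi^*\be)^{-1}$. Therefore the canonical type of \S\ref{sss:surj} is $p+u_1dT$ with $u_1\in\BZ_p^\times$. As in \S\ref{sss:HSigma}, $H\simeq H_{u,1/(1-X)}$ for $u=p+u_1T$, and we may assume that our law is $\FF^u_t$. Then $\ell^u(ts_0)=\kappa\log(1+t)$, so the series $ts_0$ is a nonzero homomorphism $\hat\BG_m\to\FF^u$ over $\BZ_p$. By Lemma~\ref{l:types}(ii), $u(p)=0$. Thus $u=p-T$. \qed

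\section{Proof of the algebraization theorem}\label{s:alg}
A power series over $A\in\cC$, or over $A/I^k$, is \emph{restricted} if its coefficients tend to $0$. The ring of restricted series in $x$ is denoted by $A\langle x\rangle$. By transversality, a series $g$ is restricted if $pg$ is. Call a law over $A$ \emph{good} if it is restricted and congruent to $x+y$ modulo $(p,I)$.

\subsection{Homomorphisms between good laws}
\begin{lem}\label{l:cobound}
Let $\FF$ be a good law, $\bar A:=A/I$ and $\psi\in x\bar A[[x]]$. If $\partial_\FF\psi$ is restricted, then so is $\psi$.
\end{lem}

\begin{proof}
Reduce modulo $p$, where $\FF$ is additive. We get $\psi_n\in p\bar A$ for all large $n$ that are not powers of $p$. Subtracting a polynomial, we may assume that $\psi\equiv\sum_{i\ge1}c_ix^{p^i}\bmod p$. Then
\[
\partial_\FF\psi\equiv\psi(x+y)-\psi(x)-\psi(y)\mod p^2 .
\]
Some coefficient of $(x+y)^{p^i}-x^{p^i}-y^{p^i}$ has valuation $1$, and $\bar A$ is $p$-torsion-free. So $c_i\in p\bar A$ for large $i$. Thus $\psi$ is a polynomial plus $p\psi'$, where $\partial_\FF\psi'$ is again restricted. Iterate.
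\end{proof}

\begin{prop}\label{p:rigid}
Let $\alpha=\sum\alpha_nx^n:\FF_1\to\FF_2$ be a homomorphism of good laws. If $\alpha_n$ is nilpotent modulo $(p,I)$ for each $n\ge2$, then $\alpha$ is restricted.
\end{prop}

\begin{proof}
Let $\ell_i$ be the logarithms. The series $\ell_i'=1/\frac{\partial\FF_i}{\partial y}(x,0)$ is restricted and congruent to $1$ modulo $(p,I)$.

We first work over $\bar A$. There $[p]_{\FF_i}=p\psi_i$ with $\psi_i$ restricted. So $\ell_i=p^{-1}\ell_i(p\psi_i)$ lies in $\bar A\langle x\rangle$ by \eqref{e:taylor}. Since $\ell_2\circ\alpha=\alpha_1\ell_1$, the restricted series $\alpha_1\ell_1(x)-\ell_2(\alpha_1x)$ has coefficients nilpotent modulo $p$. It is therefore topologically nilpotent in $\bar A\langle x\rangle$. By Hensel's lemma, the equation $\ell_2(Y)=\alpha_1\ell_1(x)$ has a solution $Y\in x\bar A\langle x\rangle$. Its only solution in $x\bar A[[x]]$ is $\alpha$. So $\alpha$ is restricted modulo $I$.

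Suppose that $\alpha$ is restricted modulo $I^k$, where $k\ge1$. Choose $\tilde\alpha\in xA\langle x\rangle$ congruent to $\alpha$ modulo $I^k$, and write $\alpha=\FF_2(\tilde\alpha,d^k\psi)$. Modulo $I^{k+1}$, the condition that $\alpha$ be a homomorphism reads
\[
d^k\,\partial_{\FF_1}\psi\equiv\ell_2'(\tilde\alpha(\FF_1))\cdot\bigl(\FF_2(\tilde\alpha(x),\tilde\alpha(y))-\tilde\alpha(\FF_1)\bigr).
\]
The right side is restricted. As $A/I^k$ is $p$-torsion-free, it follows that $\partial_{\FF_1}\psi$ is restricted over $\bar A$. By Lemma~\ref{l:cobound}, so is $\psi$. Hence $\alpha$ is restricted modulo $I^{k+1}$, and we conclude by induction.
\end{proof}

In particular, the inversion map of a good law is restricted. So a good law makes $\Spf A\langle x\rangle$ a smooth affine group scheme over $\Spf A$ with fibers $\BG_a$.

\subsection{A good coordinate over $\bA$}\label{ss:coord}
Additive groups are algebraized by line bundles. So by Theorem~\ref{t:class} we may assume that $H=H_{u,a}$ with $N>0$. We use the notation of \S\ref{ss:perfect} and put $\theta:=[\tau]^N$.

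\begin{lem}\label{l:good}
$H_{\bA}$ is given by a good law $\FF$ such that $\FF\equiv\FF^u_\theta\bmod p$.
\end{lem}

\begin{proof}
Put $\FF_0:=\FF^u_\theta$, and let $\ell_0$ be its logarithm. In degrees $<p^h$ the series $\ell^u$ is integral, and it is additive modulo $p$. So $\FF^u\equiv x+y$ modulo $p$ and terms of degree $\ge p^h$. Since $N(p^h-1)\ge1$, the law $\FF_0$ is good.

Let $g$ be as in Lemma~\ref{l:beta}(ii), and put $\ell:=g\ell_0$. This series has type $\theta^{-1}u\theta g^{-1}$, which annihilates $z$. By \S\ref{ss:perfect} and Lemma~\ref{l:descent}(i), $\ell$ is the logarithm of a law $\FF$ for $H_\bA$. The derivative of $T^n\ell_0$ is restricted and divisible by $p^n$. So $\ell'$ is restricted, and $\ell'\equiv1\bmod(p,\theta)$.

As in the proof of Lemma~\ref{l:types}(i), formula \eqref{e:taylor} gives $\partial_{\FF_0}(T^n\ell_0)\in p\bA\langle x,y\rangle$. Since $g_n\to0$, we get $\partial_{\FF_0}\ell=pr$ with $r\in\bA\langle x,y\rangle$. By \eqref{e:taylor}, the equation $\ell(\FF_0+pY)=\ell(x)+\ell(y)$ takes the form
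\[
r+\sum_{j\ge1}C_jY^j=0,\qquad C_j\in\bA\langle x,y\rangle,\quad C_j\to0 .
\]
Modulo $(p,\theta)$ we have $C_1\equiv1$ and $C_j\equiv0$ for $j\ge2$. So successive approximation gives a restricted solution $Y$ without constant term. Then $\FF=\FF_0+pY$.
\end{proof}

\subsection{Descent}\label{ss:algdescent}
Over $A':=\bA\sqcup\bA$, the descent datum of $H$ is an isomorphism $\alpha$ between the two pullbacks of $\FF$. Let $\theta_1,\theta_2$ be the images of $\theta$ in $R:=A'/p$. They are nilpotent modulo $d$ and invertible in $R[1/d]\supset R$. By Lemma~\ref{l:good}, the series
\[
\theta_2\,\alpha(x/\theta_1)=\sum\chi_nx^n
\]
is an automorphism of $\FF^u$ over $R[1/d]$.

By Lazard's theorem (see \cite[\S5]{Go}), the automorphism scheme of a law of finite height over $\BF_p$ is an inverse limit of finite \'etale schemes. So the elements $\chi_n/\chi_1$ are integral over $\BF_p$. In $R[1/d]$ we have $\alpha_n=\alpha_1\theta_1^{n-1}\chi_n/\chi_1$. For $n\ge2$ the element $\alpha_n/\theta_1$ is thus integral over $R$, so a power of $\alpha_n$ lies in $\theta_1R$.

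By Proposition~\ref{p:rigid}, $\alpha$ is restricted, and by symmetry so is $\alpha^{-1}$. The cocycle condition is an identity of power series, so $\alpha$ is a descent datum for the group scheme $\Spf\bA\langle x\rangle$. The descended group is smooth and affine over $\Sigma$, has geometric fibers $\BG_a$, and has completion $H$. Theorem~\ref{t:alg} is proved. \qed

\subsubsection{Remark}
For $H_\Sigma$ one can run \S\ref{ss:algdescent} with $A_Q$ and the good law $\FF^{p-T}_t$ in place of $\bA$ and $\FF$. The rescaled Artin--Hasse exponential and its inverse are restricted, and they identify this law with $x+y+txy$. So the algebraization of \cite[\S2.10.7]{D} descends to $\Sigma$. In view of \cite[\S\S2.12.2,\,2.12.5]{D}, this recovers the theorem of Manam and Lurie that \cite[Conj.~2.12.4]{D} is true.

\end{document}
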